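# Optimal Robustness of Random Quantum Classifiers against Universal Attacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A universal adversarial attack is a single perturbation that changes a classifier's prediction on most inputs. Dowling *et al.* conjectured that quantum classifiers with large local-operator entanglement admit no such attack made of single-qubit unitaries, and observed numerically that deep random circuits hold an optimised adversary to a success rate near 1/2. Here we disprove the conjecture and prove the observed effect. In particular, we show that: (i) operator entanglement within a constant of its maximum is compatible with a perfect one-feature attack, and a perfect product attack exists exactly when a product unitary anticommutes with the evolved observable; (ii) for random brickwork circuits of linear depth and high-entropy data, the success rates of all product attacks simultaneously obey an arccosine law, so that none appreciably exceeds 1/2; and (iii) for data with independent feature noise, no attack exceeds $1/2+\epsilon$ at depth $\tilde O(n\log(1/\epsilon))$, down to exponentially small $\epsilon$. On uniformly random product inputs the adversary's advantage over a blind attack then falls to $e^{-\Theta(n)}$, which is optimal among all $n$-qubit circuits up to the constant in the exponent.

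## I. Introduction

Machine learning models can be deceived by tampering with their inputs [1], and one perturbation often works on most inputs at once [2]. Quantum classifiers share both weaknesses [3–6]. It is therefore natural to ask whether any property of a quantum circuit provably limits such universal attacks.

Dowling *et al.* [7] proposed that chaos is such a property. When each qubit encodes its own features, an adversary who edits classical data is confined to single-qubit rotations. They conjectured that no product unitary can flip every prediction if the Heisenberg-evolved observable has large local-operator entanglement (LOE) [8]. Their Theorem 3 uses the LOE of one specified anticommuting attack to bound its distance from the product unitaries. As they point out, this does not exclude other attacks, and so it gives no bound on the fraction of inputs that can be spoofed. For that quantity they supplied numerical evidence.

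Other guarantees address different questions. Secret random encoders suppress an attacker's gradients [9], and recent work treats the certification of robustness from queries [10] and the measurement cost of attacks [11]. We know of no earlier bound on the best product attack against a known, efficiently implementable random circuit.

In this work we settle the conjecture and supply that bound (Table I). Our starting point is that Haar-random quantum models behave as Gaussian processes [12]. We need this behaviour for one fixed circuit of small depth, for the discontinuous sign of the output, and for all attacks at once. Moment matching alone converges slowly: for a single output probability, a $t$-design guarantees only a Kolmogorov error of order $t^{-1/2}$ [13]. The recent Porter–Thomas theorems for brickwork circuits accordingly have inverse-polynomial error at polynomial depth [13,14], while the exponential rate in Ref. [13] requires a Haar-random gate on a growing number of qubits. We reach exponential accuracy with two-qubit gates by exploiting noise in the data.

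We first fix the setting. Let $d=2^n$, let $Z$ be a nonidentity Pauli string, and let $U$ be the circuit. The prediction on a state $\rho$ is the sign of
$$y(\rho)=\operatorname{tr}(Z_U\rho),\qquad Z_U=U^\dagger ZU .$$
Write $R_a(x)=e^{-ix\sigma_a/2}$. Angle encoding prepares $\bigotimes_jR_y(x_j)|0\rangle$, and dense encoding prepares $\bigotimes_jR_z(x_{2j})R_y(x_{2j-1})|0\rangle$.

An *attack family* consists of a clean pure state $\rho_w(x)$ and an attacked pure state $\rho'_w(x)$, indexed by angles $w\in[0,2\pi)^m$. We require their entries to be trigonometric polynomials of degree at most one in each $w_i$. This holds whenever each $w_i$ enters through a single Pauli rotation. It covers additive attacks $x\mapsto x+w$ on both encodings, all product unitaries ($m=3n$ Euler angles), and entangling attack circuits with $m$ parameters. Usually the clean state does not depend on $w$, but allowing it to do so also covers trainable rotations placed before $U$. The *fooling rate* and the fidelity are
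$$F(w)=\Pr_x\big[y(\rho_w(x))\,y(\rho'_w(x))\le0\big],\qquad K_w(x)=\operatorname{tr}[\rho_w(x)\rho_w'(x)] .$$
Ties count in the adversary's favour. The adversary knows $U$ and has unlimited computing power.

A *random brickwork circuit of depth $L$* consists of $L$ independent steps. Each step applies Haar-random two-qubit gates to the odd bonds of a chain and then to the even bonds.

| Question | Ref. [7] | This work |
|---|---|---|
| Does large LOE exclude a perfect product attack? | Conjectured | No (Thm. 1a) |
| Is it enough to study anticommuting attacks? | Assumed | Yes, for existence (Thm. 1b) |
| Best fooling rate on a random circuit | Numerics | At most $1/2+\epsilon$ at linear depth (Thm. 2) |
| Smallest achievable advantage | – | $e^{-\Theta(n)}$ (Thm. 3, Prop. 4) |

**Table I. Summary of results.**

## II. Results

We begin with perfect attacks on arbitrary circuits, turn to fooling rates on random circuits, and end with a limit that applies to every circuit. Proofs are in Section IV.

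### A. Perfect attacks

The LOE of an operator across a cut is an entropy of its squared, normalised operator Schmidt coefficients.

**Theorem 1.**

*(a) Let $V$ be any circuit on qubits $2,\dots,n$, and let $B=V^\dagger\sigma_z^{(2)}V$. Appending one CNOT to $V$ gives a classifier whose $Z_U$ has the same operator Schmidt coefficients as $B$ across every cut. Under angle or dense encoding, the attack $x_1\mapsto x_1+\pi$ sends $y$ to $-y$ on every input.*

*(b) Let $U$ be arbitrary. Suppose that $W=\bigotimes_jW_j$ satisfies $y(\psi)\,y(W\psi W^\dagger)\le0$ for all pure product states $\psi$. Then, for some set $S$ of qubits, $W_S=\bigotimes_{j\in S}W_j$ anticommutes with $Z_U$.*

Part (a) refutes the conjecture, whatever threshold is chosen for "large". If $V$ is chaotic, the attacked classifier inherits its entire LOE growth curve. For an explicit extreme case, take $n$ even and let $B$ be $\sigma_z^{(2)}$ times the swaps of the pairs $(3,n),(4,n-1),\dots$. This is a traceless Hermitian unitary, so it has the required form. Each swap crossing a cut contributes two bits, and so every Rényi LOE is within four bits of its maximum at every cut of the chain.

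The example also shows why a distance bound for one attack is insufficient. The operator $\sigma_y\otimes B$ is a highly entangled perfect attack, but $\sigma_y\otimes I$ works equally well.

Part (b) identifies the correct criterion, for trained and untrained circuits alike. A perfect attack on all product inputs exists if and only if some product unitary satisfies $d^{-1}\operatorname{tr}(Z_UW^\dagger Z_UW)=-1$. The anticommutation assumption of Ref. [7] therefore loses nothing as far as existence is concerned.

### B. Universal attacks on random circuits

Some condition on the data is needed to bound fooling rates, since a single input can always be rotated to a product state with the opposite label. We require only that the average encoded state have enough min-entropy.

**Theorem 2.** *There is an absolute constant $C$ such that the following holds. Take an attack family with $m$ angles for which $\mathbb E_x\rho_w(x)$ and $\mathbb E_x\rho'_w(x)$ have all eigenvalues at most $e^{-h}$, for every $w$. Let $0<\epsilon\le1/20$ and $b\ge2+m/h$, and suppose that*
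$$h\ge C\ln(b/\epsilon),\qquad L\ge Cn\,\big[b\ln(b/\epsilon)/\epsilon\big]^2 .$$
*Then, with probability at least $1-e^{-bh}$, a random brickwork circuit of depth $L$ satisfies*
$$\sup_w\Big|F(w)-\tfrac1\pi\,\mathbb E_x\arccos K_w(x)\Big|\le\epsilon . \tag{1}$$
*In particular, $\sup_wF(w)\le\frac12+\epsilon$.*

Uniformly random product states have $h=n\ln2$. For these, and for any data with $h=\Omega(n)$, depth $O(n)$ caps every product attack at $1/2+\epsilon$ for fixed $\epsilon$. This proves, for large $n$, the plateau seen in Fig. 2(c) of Ref. [7]. Linear depth is also the least at which a single-qubit readout on a chain can depend on every feature.

The theorem covers finite data sets too. A set of $N$ orthogonal states has $h=\ln N$, so $N=\mathrm{poly}(n/\epsilon)$ and polynomial depth suffice against product unitaries.

Equation (1) determines the fooling rate at every attack strength. For angle encoding it reads
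$$F(w)=\tfrac1\pi\arccos\prod_j\cos^2(w_j/2)\ \pm\ \epsilon .$$
The right-hand side does not involve $U$. Knowledge of the circuit is thus worth at most $2\epsilon$ to the adversary.

### C. Exponentially small advantage

The depth in Theorem 2 grows polynomially in $1/\epsilon$. It becomes nearly logarithmic in $1/\epsilon$ when the features carry independent noise. Let $\phi_\xi$ be the density matrix of $\bigotimes_jR_y(\xi_j)|0\rangle$, where the $\xi_j$ are independent $N(0,\sigma^2)$ variables.

**Theorem 3.** *For every $\sigma>0$ there are $c,C>0$ such that the following holds. Let $n$ be even, let $e^{-cn}\le\epsilon\le1/20$, and let*
$$L\ge Cn\,\ln(1/\epsilon)\,\big[\ln\ln(1/\epsilon)\big]^2 .$$
*With probability at least $1-e^{-cn}$, a random brickwork circuit of depth $L$ satisfies*
$$\Pr_\xi\big[y(V\phi_\xi V^\dagger)\,y(V'\phi_\xi V'^\dagger)\le0\big]\le\tfrac12+\epsilon,\qquad \big|\mathbb E_\xi\operatorname{sgn}y(V\phi_\xi V^\dagger)\big|\le\epsilon \tag{2}$$
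*for all product unitaries $V$ and $V'$ simultaneously.*

Consider data $x=x_0+\xi$ under either encoding, with noise on the features that enter through $R_y$. The clean and attacked states then have the form in Eq. (2). Averaging over $x_0$ shows that one circuit is protected for every distribution of $x_0$. This remains true if the attack is tailored to $x_0$, provided that it does not depend on the noise. Taking $V$ Haar-random on each qubit and $V'=WV$ covers uniformly random product inputs.

### D. Optimality

On uniformly random product inputs, let $\bar f=\mathbb E\operatorname{sgn}y$. A *blind* adversary, who applies a Haar-random product unitary, succeeds with average probability $F_{\rm blind}=(1-\bar f^2)/2$.

**Proposition 4.** *For any circuit whose $Z_U$ is supported on $\ell$ qubits, some product unitary has fooling rate at least $F_{\rm blind}+\frac12\,30^{-\ell}$ on uniformly random product inputs.*

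No unbiased classifier can therefore push the threshold below $1/2$. Moreover, Theorem 3 with $\epsilon=e^{-cn}$ shows that at depth $O(n^2\log^2n)$, with high probability,
$$\tfrac12\,30^{-n}\le\sup_WF(W)-F_{\rm blind}\le2e^{-cn}.$$
Circuits of exponential size could improve only the constant in the exponent.

## III. Discussion

The protection observed in Ref. [7] is real, but operator entanglement is not sufficient to produce it. LOE cannot detect whether a product unitary anticommutes with $Z_U$. Random circuits destroy all such symmetries, including approximate ones, and our proofs use only their closeness to Haar measure in finitely many moments. For fixed $\epsilon$ and $b$ in Theorem 2, the number of moments is constant.

The guarantee prevents an adversary from *inverting* predictions. It does not prevent an adversary from *randomising* them: under angle encoding, shifting one feature by $\pi$ gives $K=0$ and a fooling rate near $1/2$. Theorem 3 also shows that the label of a deep random circuit is nearly a fair coin under feature noise, and its outputs are typically of order $d^{-1/2}$. Theorem 2 survives training of the rotations counted in $w$. It also survives conditioning $U$ on any event of probability at least $e^{-bh/2}$, with failure probability at most $e^{-bh/2}$. It does not cover general gradient-trained models such as the digit classifier of Ref. [7].

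Our constants are large, so the results are asymptotic, and additive attacks on amplitude encoding fall outside our attack families. It remains open whether the advantage already decays exponentially with depth before the light cone covers the chain.

## IV. Methods

Throughout, $A=Z_U$, so that $A^2=I$ and $\operatorname{tr}A=0$. For Hermitian $M$ we put $Y(M)=\sqrt d\operatorname{tr}(AM)$. On matrices, $\|\cdot\|_2$ is the Hilbert–Schmidt norm. The symbol $\mathbb E_H$ denotes the average over Haar-random $U$. Unnumbered constants may change from line to line.

### A. Perfect attacks

*Proof of Theorem 1(a).* After $V$, apply a CNOT with control 2 and target 1, and measure $\sigma_z^{(1)}$. Then $Z_U=\sigma_z\otimes B$. A single-qubit tensor factor does not change normalised Schmidt coefficients. Under either encoding, $y$ equals $\cos x_1$ times a function of the other features, so shifting $x_1$ by $\pi$ negates it. ∎

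*Proof of Theorem 1(b).* For an operator $O$, define
$$p_O=\langle v_z|O|v_z\rangle,\qquad |v_z\rangle=\bigotimes_j(|0\rangle+z_j|1\rangle).$$
The map $O\mapsto p_O$ is a linear bijection onto the polynomials of degree at most one in each $z_j$ and each $\bar z_j$. It sends tensor products to products. The operator $O$ is Hermitian exactly when $p_O$ is a real polynomial in the variables $\operatorname{Re}z_j,\operatorname{Im}z_j$.

Put $A'=-W^\dagger AW$, $p=p_A$ and $p'=p_{A'}$. The hypothesis gives $pp'\ge0$ on $\mathbb R^{2n}$. Factor $p$ into real irreducible polynomials. A real polynomial involves $z_j$ if and only if it involves $\bar z_j$, and degrees add under multiplication. Hence the factors involve disjoint sets of qubits, and none is repeated. The same holds for $p'$.

We use the sign-changing criterion [15, Thm. 4.5.1]: an irreducible real polynomial that takes both signs divides every polynomial vanishing on its real zero set. Let $f$ be such a factor of $p$, and write $pp'=fg$. Every real zero of $f$ minimises $pp'$, so $g\nabla f=0$ there. Thus $f$ divides $g\,\partial_if$ for each $i$. Some $\partial_if$ is nonzero and has lower degree than $f$, so $f$ divides $g$. Therefore $f^2$ divides $pp'$, and $f$ divides $p'$. By symmetry, $p$ and $p'$ have the same sign-changing factors.

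Let $S$ be the set of qubits that these factors involve. Then
$$A=A_S\otimes R,\qquad A'=A_S\otimes R',$$
where all factors are Hermitian and nonzero, and neither $p_R$ nor $p_{R'}$ changes sign. Since $pp'\ge0$, their signs agree, and we may take both to be nonnegative. Averaging over product states gives $\operatorname{tr}R>0$ and $\operatorname{tr}R'>0$.

Now trace the identity $A'=-W^\dagger AW$ over the complement of $S$:
$$A_S\operatorname{tr}R'=-W_S^\dagger A_SW_S\operatorname{tr}R .$$
Taking norms gives $\operatorname{tr}R=\operatorname{tr}R'$. Hence $W_S$ anticommutes with $A_S$, and so with $A$. ∎

### B. Gaussian behaviour, uniformly over attacks

We use three known results.

**(F1)** The brickwork step has spectral gap greater than $2^{-53}$ in every finite-dimensional unitary representation [16]. Hence, for every $l$, the depth-$L$ and Haar averages of $U^{\otimes l}\otimes\bar U^{\otimes l}$ differ in operator norm by at most $\theta_L=(1-2^{-53})^L$.

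**(F2)** Haar measure on $U(d)$, with the Hilbert–Schmidt metric, satisfies a logarithmic Sobolev inequality with constant $O(1/d)$ [17]. By the Aida–Stroock inequality [18], smooth real functions $G$ therefore obey
$$\|G-\mathbb E_HG\|_{L^q}\le C\sqrt{q/d}\;\big\||\nabla G|\big\|_{L^q},\qquad q\ge2 .$$

**(F3)** For a bounded interval $I$ and $T>0$, Selberg's functions [19] are continuous and integrable and satisfy $u_I^-\le\mathbf 1_I\le u_I^+$ and $\int|u_I^\pm-\mathbf 1_I|=2\pi/T$. Their Fourier transforms $\int u_I^\pm(v)e^{-isv}dv$ vanish for $|s|>T$.

The first lemma is an instance of Stein's method for Laplacian eigenfunctions [20].

**Lemma 5.** *Let $U$ be Haar-random, let $M$ be Hermitian of rank at most 4, and let $q$ be even. Then*
$$\|Y(M)\|_{L^q}\le\sqrt{2q}\,\|M\|_2,\qquad \big|\mathbb E_He^{iY(M)}-e^{-\|M\|_2^2/2}\big|\le8/d .$$

*Proof.* Let $\{Q_a\}$ be an orthonormal basis of Hermitian matrices, and let $\partial_a$ differentiate along $U\mapsto Ue^{i\tau Q_a}$. Then $\partial_aA=i[A,Q_a]$. Write $Y=Y(M)$ and $v=\|M\|_2^2$, which we may assume positive. The identity $\sum_aQ_aOQ_a=(\operatorname{tr}O)I$ gives
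$$\sum_a\partial_a^2Y=-2dY,\qquad\sum_a(\partial_aY)^2=d\,\|[A,M]\|_2^2=2d\,(v-\operatorname{tr}AMAM).$$
Integration by parts then yields, for smooth $f$,
$$\mathbb E_H[Yf(Y)]=\mathbb E_H\big[(v-\operatorname{tr}AMAM)f'(Y)\big]. \tag{3}$$
The factor in parentheses lies in $[0,2v]$. Taking $f(Y)=Y^{q-1}$ and iterating proves the first claim.

For $\varphi(\tau)=\mathbb E_He^{i\tau Y}$, Eq. (3) gives $|\varphi'+\tau v\varphi|\le\tau\,\mathbb E_H|\operatorname{tr}AMAM|$. Integrating with the factor $e^{\tau^2v/2}$, we find
$$|\varphi(1)-e^{-v/2}|\le v^{-1}\,\mathbb E_H|\operatorname{tr}AMAM| .$$
In an eigenbasis of $M$, with eigenvalues $\mu_a$, we have $\operatorname{tr}AMAM=\sum_{a,b}\mu_a\mu_b|A_{ab}|^2$. The Haar mean of $|A_{ab}|^2$ is $1/(d+1)$ for $a=b$ and $d/(d^2-1)$ otherwise, so it is at most $2/d$. Finally, $(\sum_a|\mu_a|)^2\le4v$. ∎

The next lemma is the main estimate. Transferring concentration from Haar measure to designs through moments goes back to Low [21]. To control all attacks together, we combine this with a Nikolskii-type inequality for trigonometric polynomials.

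**Lemma 6.** *Let $k\ge1$ be an integer, let $q\ge2$ be even, and let $\omega$ be a random variable independent of $U$. For $w\in[0,2\pi)^m$, let $M=M_w(\omega)$ be Hermitian and let $a=a_w(\omega)\in[0,1]$. Assume that:*

1. *$M$ has rank at most 4, and $\|M\|_2^2\le k$;*
2. *$M$ and $a$ are trigonometric polynomials in $w$, of degrees at most $1$ and $k$ respectively in each angle;*
3. *$\mathbb E_\omega[\operatorname{tr}(BM)]^2\le\Lambda^2\|B\|_2^2$ for all $w$ and all Hermitian $B$.*

*If $U$ is a random brickwork circuit of depth $L\ge Cnq^2k$, then*
$$\sup_w\Big|\mathbb E_\omega\,a\big(e^{iY(M)}-e^{-\|M\|_2^2/2}\big)\Big|\le\frac8d+2e^{-k}+X(U),$$
*where $X\ge0$ and $\|X\|_{L^q}\le C\,(66q^2k)^{m/q}\,(\sqrt q\,\Lambda+1/d)$.*

*Proof.* **Truncation.** Put $j=64qk$ and
$$P_1(u)=\sum_{l<j}\frac{(iu)^l}{l!},\qquad P_2(u)=\frac{u^j}{j!}.$$
Then $|e^{iu}-P_1(u)|\le P_2(u)$, and $|P_1'|$ and $|P_2'|$ are at most $1+|u|^{j-1}/(j-1)!$. For $l\in\{j-1,j\}$, Lemma 5 and $l!\ge(l/e)^l$ give, under Haar measure,
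$$\|Y(M)^l/l!\|_{L^q}\le(2e^2qk/l)^{l/2}\le e^{-k}. \tag{4}$$
For each $P\in\{\operatorname{Re}P_1,\operatorname{Im}P_1,P_2\}$, define
$$G_P(U,w)=\mathbb E_\omega\,aP(Y(M)),\qquad f_P=G_P-\mathbb E_HG_P ,$$
and let $X=\sum_P\sup_w|f_P|$. The quantity $\mathbb E_\omega ae^{iY(M)}$ differs from its Haar mean by at most
$$|f_{\operatorname{Re}P_1}|+|f_{\operatorname{Im}P_1}|+G_{P_2}+\mathbb E_HG_{P_2}\le X+2e^{-k}.$$
Lemma 5 evaluates that Haar mean to within $8/d$. It remains to bound $X$.

**Haar concentration.** Fix $w$. The derivative of $G_P$ in a unit direction $Q$ is
$$\sqrt d\;\mathbb E_\omega\,aP'(Y(M))\operatorname{tr}(BM),\qquad B=i[A,Q],\quad\|B\|_2\le2 .$$
By Cauchy–Schwarz and assumption 3,
$$|\nabla G_P|\le2\sqrt d\,\Lambda\,\big[\mathbb E_\omega P'(Y(M))^2\big]^{1/2}.$$
Minkowski's inequality and Eq. (4) bound the $L^q$ norm of the right-hand side by $4\sqrt d\,\Lambda$. So (F2) gives $(\mathbb E_Hf_P^q)^{1/q}\le C\sqrt q\,\Lambda$.

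**Transfer to circuits.** Consider a product
$$Y(M_1)\cdots Y(M_l)=d^{l/2}\operatorname{tr}\big[A^{\otimes l}(M_1\otimes\dots\otimes M_l)\big],\qquad\|M_i\|_2^2\le k .$$
Its modulus is at most $(d\sqrt k)^l$. By (F1) and $\|Z\|_2=\sqrt d$, its circuit and Haar means differ by at most $\theta_L(d\sqrt k)^l$.

Assign to such a product the size $(d\sqrt k)^l$, and extend this to linear combinations and averages using absolute values of coefficients. Size is submultiplicative. Both $G_P$ and the constant $\mathbb E_HG_P$ have size at most $d^je^{\sqrt k}$. Hence
$$|\mathbb E_Uf_P^q-\mathbb E_Hf_P^q|\le\theta_L\,(2d^je^{\sqrt k})^q\le d^{-q}$$
for $L\ge Cnq^2k$. Thus $(\mathbb E_Uf_P^q)^{1/q}\le C\sqrt q\,\Lambda+1/d$ for every $w$.

**Supremum over $w$.** For fixed $U$, the function $f_P^{q/2}$ has degree at most $q(j+k)/2$ in each angle. It therefore has at most $N=(66q^2k)^m$ Fourier modes. Cauchy–Schwarz and Parseval's identity give
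$$\sup_wf_P^q\le N\int f_P^q\,\frac{dw}{(2\pi)^m}.$$
Averaging over $U$ and taking $q$th roots completes the proof. ∎

The last lemma converts characteristic functions into probabilities of sign disagreement.

**Lemma 7.** *For $T\ge2$ there are real functions*
$$H_T^\pm(u,v)=\int e^{i(su+tv)}d\nu_T^\pm(s,t),$$
*where $\nu^\pm_T$ is supported in $[-T,T]^2$ and has total variation at most $C\ln^2T$, such that $H_T^-\le\mathbf 1[uv\le0]\le H_T^+$. For standard Gaussians $g_1,g_2$ with any correlation $K\in[0,1]$,*
$$\big|\mathbb EH_T^\pm(g_1,g_2)-\tfrac1\pi\arccos K\big|\le C_0/T ,$$
*where $C_0$ is an absolute constant.*

*Proof.* Let $I$ and $J$ each be $(0,T)$ or $(-T,0)$, and use (F3). The Fourier transform of $u_I^\pm$ is bounded by $\min(T,2/|s|)+2\pi/T$, so its $L^1$ norm is at most $C\ln T$. Fourier inversion gives $u_I^+-u_I^-\le4$, and hence $0\le u_I^+\le5$. Following the vector sieve [22], put
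$$H_{IJ}=u_I^-(u)u_J^+(v)+u_I^+(u)u_J^-(v)-u_I^+(u)u_J^+(v).$$
Then
$$0\le u_I^+u_J^+-\mathbf 1_{I\times J}\le(u_I^+-u_I^-)u_J^++u_I^+(u_J^+-u_J^-)=u_I^+u_J^+-H_{IJ}.$$
It follows that
$$0\le\mathbf 1_{I\times J}-H_{IJ}\le5(u_I^+-u_I^-)(u)+5(u_J^+-u_J^-)(v).$$
The Gaussian mean of the right-hand side is at most $C/T$, for every $K$.

Let $H_T^-$ be the sum of $H_{IJ}$ over the two boxes of opposite signs. Let $H_T^+$ be one minus the sum over the two boxes of equal signs. The four boxes miss Gaussian mass at most $2/T$. Sheppard's formula $\Pr[g_1g_2\le0]=\pi^{-1}\arccos K$ now gives the claim. ∎

Two further observations will be used in both of the following proofs. First, for pure states $\rho,\rho'$ of fidelity $K$,
$$\|s\rho+t\rho'\|_2^2=s^2+t^2+2stK . \tag{5}$$
So $e^{-\|s\rho+t\rho'\|_2^2/2}$ is the characteristic function of the Gaussian pair in Lemma 7. Second, for a random pure state $\rho$ and Hermitian $B$,
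$$\mathbb E[\operatorname{tr}(B\rho)]^2\le\operatorname{tr}(B^2\,\mathbb E\rho)\le\|\mathbb E\rho\|_\infty\|B\|_2^2 . \tag{6}$$

### C. Universal attacks on random circuits

*Proof of Theorem 2.* Take $T=C_1/\epsilon$ and $k=\lceil4T^2\rceil$, with $C_1$ a large constant. For $|s|,|t|\le T$, apply Lemma 6 with $\omega=x$, $a=1$ and $M=s\rho_w+t\rho_w'$. By Eq. (6), we may take $\Lambda=2Te^{-h/2}$.

Let $q$ be the least even integer above $C_2\,b\ln(b/\epsilon)$. Since $m\le bh$, a large $C_2$ ensures that $q\ge4b$ and $(66q^2k)^{m/q}\le e^{h/8}$. The assumed depth meets the requirement of Lemma 6. Using $1/d\le e^{-h}$, the resulting random errors obey
$$\|X_{s,t}\|_{L^q}\le C\sqrt q\,Te^{-3h/8}.$$
Integrate against $\nu_T^\pm$. Lemma 7 and Eq. (5) bound the left-hand side of Eq. (1) by
$$\frac{C_0}T+C\ln^2T\,\Big(\frac8d+2e^{-k}\Big)+X^*,\qquad X^*=\int X_{s,t}\,d\big(|\nu_T^+|+|\nu^-_T|\big).$$
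For large $C_1$ and $h\ge C\ln(b/\epsilon)$, the first two terms sum to at most $2\epsilon/3$. Under the same conditions, Minkowski's inequality gives
$$\|X^*\|_{L^q}\le C\sqrt q\,T\ln^2T\,e^{-3h/8}\le(\epsilon/3)\,e^{-h/4}.$$
By Markov's inequality, $\Pr[X^*>\epsilon/3]\le e^{-qh/4}\le e^{-bh}$. The last statement of the theorem follows from $K_w\ge0$. ∎

### D. Exponentially small advantage

The factor $\epsilon^{-2}$ in Theorem 2 comes from applying Lemma 6 at frequencies of order $1/\epsilon$. We avoid it by comparing two nearby samples of the noise, which turns a high frequency into a low one. This is the differencing method of Weyl and van der Corput, known in probability as symmetrisation [23]. The general principle that noise strengthens moment matching also appears in classical pseudorandomness [24].

*Proof of Theorem 3.* Constants may now depend on $\sigma$.

**Parameters.** Parametrise $V$ and $V'$ by $m=6n$ Euler angles. Put $\rho=V\phi_\xi V^\dagger$, $\rho'=V'\phi_\xi V'^\dagger$ and $M=s\rho+t\rho'$. The mean Bloch vector of each qubit has length $e^{-\sigma^2/2}$. So the means of $\rho$ and $\rho'$ have operator norm $e^{-\gamma n}$, where $e^{-\gamma}=(1+e^{-\sigma^2/2})/2$. Set
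$$T=C_1/\epsilon,\qquad r=\lceil C_2\ln(1/\epsilon)\rceil,\qquad k=8r,\qquad\Lambda=4Te^{-\gamma n/2}.$$
Choose an even $q=O(\ln k)$ such that $(66q^2k)^{6n/q}\le e^{\gamma n/8}$. The assumed depth meets the requirement of Lemma 6.

We fix $C_1$ large, then $C_2$ large, and finally $c$ small. The condition $e^{-cn}\le\epsilon\le1/20$ then makes $n$ as large as needed and ensures $T\le e^{\gamma n/8}$. Every application of Lemma 6 below therefore has $\mathbb E_UX\le C\sqrt q\,e^{-\gamma n/4}\le e^{-\gamma n/5}$.

**Partition of unity.** Split the chain into halves, so that $\rho=\rho_1\otimes\rho_2$ and $\rho'=\rho_1'\otimes\rho_2'$. Let $K_i=\operatorname{tr}\rho_i\rho_i'$ and $K=K_1K_2$. The function $\chi(u)=\Pr[\mathrm{Bin}(r,u)\le r/2]$ is a polynomial of degree at most $r$. Hoeffding's inequality gives
$$\chi(u)\le e^{-r/18}\quad(u\ge\tfrac23),\qquad1-\chi(u)\le e^{-r/18}\quad(u\le\tfrac13). \tag{7}$$
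Define
$$a_1=\chi(K_1),\qquad a_2=(1-\chi(K_1))\chi(K_2),\qquad a_3=(1-\chi(K_1))(1-\chi(K_2)).$$
These weights are nonnegative, sum to one, and have degree at most $r$ in each Euler angle.

Write $\lambda^2=s^2+t^2$. We claim that
$$\sup_{V,V'}\Big|\mathbb E_\xi\,a_i\big(e^{iY(M)}-e^{-\|M\|_2^2/2}\big)\Big|\le Ce^{-r/192}+X_{i,s,t},\qquad\mathbb E_UX_{i,s,t}\le Ce^{-c_1n}, \tag{8}$$
where $X_{i,s,t}\ge0$ and $c_1>0$ depends only on $\sigma$. The claim is made for all $|s|,|t|\le T$ when $i=1,2$, and for those with $\lambda^2\le r$ when $i=3$.

**Low frequencies.** If $\lambda^2\le r$, then $\|M\|_2^2\le2r\le k$. Equation (8) follows directly from Lemma 6 and Eq. (6).

**High frequencies.** Let $\lambda^2>r$ and $i=1$. By Eq. (5), $\|M\|_2^2\ge(1-K_1)r$. Treating $K_1\ge2/3$ and $K_1<2/3$ separately, Eq. (7) gives $a_1e^{-\|M\|_2^2/2}\le e^{-r/18}$. It remains to bound $\mathbb E_\xi a_1e^{iY(M)}$.

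Put $\delta^2=r/(\lambda^2n)\le1/n$. For large $n$ we have $\delta\le1/2$ and $2\delta\le\sigma$. Write the noise on the second half as $\zeta+2\delta g$, where $g$ is a standard Gaussian vector and $\zeta$ is an independent Gaussian vector with variance $\sigma^2-4\delta^2$ per entry. Form a second sample, marked by tildes, by replacing $g$ with an independent copy $\tilde g$ and keeping everything else. Conditioning on the shared variables and applying Cauchy–Schwarz gives
$$\big|\mathbb E\,a_1e^{iY(M)}\big|^2\le\mathbb E\,a_1\tilde a_1e^{iY(M-\tilde M)}. \tag{9}$$
Here
$$M-\tilde M=s\,\rho_1\otimes D+t\,\rho_1'\otimes D',\qquad D=\rho_2-\tilde\rho_2,\quad D'=\rho_2'-\tilde\rho_2' .$$
This operator has rank at most 4. By unitary invariance, $\|D\|_2^2$ and $\|D'\|_2^2$ both equal
$$\eta=2\Big(1-\prod_j\cos^2\big[\delta(g_j-\tilde g_j)\big]\Big),$$
which does not depend on $V$ or $V'$. Since $\|M-\tilde M\|_2^2=\lambda^2\eta+2stK_1\operatorname{tr}DD'$, we obtain
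$$(1-K_1)\lambda^2\eta\le\|M-\tilde M\|_2^2\le2\lambda^2\eta . \tag{10}$$

Let $\mathcal G$ be the event that $\sum_j(g_j-\tilde g_j)^2\le2n$ and that at least $n/4$ of the $n/2$ differences satisfy $\frac12\le|g_j-\tilde g_j|\le2$. The sum has mean $n$, and each difference lies in this range with probability greater than $0.55$. Chernoff bounds give $\Pr(\mathcal G^c)\le2e^{-c_2n}$ for an absolute $c_2>0$.

On $\mathcal G$, the inequality $1-\prod_j\cos^2u_j\le\sum_ju_j^2$ gives $\lambda^2\eta\le4r$. The inequality $\cos^2u\le e^{-u^2}$ for $|u|\le1$ gives $\eta\ge2(1-e^{-r/(16\lambda^2)})$. Hence
$$r/16\le\lambda^2\eta\le4r\qquad\text{on }\mathcal G. \tag{11}$$

Apply Lemma 6 to the matrix $\mathbf 1_{\mathcal G}(M-\tilde M)$ with the weight $\mathbf 1_{\mathcal G}a_1\tilde a_1$. Assumption 1 follows from Eqs. (10) and (11). Assumption 2 holds because $\mathcal G$ does not depend on the angles and $2r\le k$. Assumption 3 follows from Eq. (6) and the triangle inequality.

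The Gaussian term in the lemma is at most $e^{-r/96}$. Indeed, if $K_1\ge2/3$, the weight is at most $e^{-r/18}$. Otherwise, Eqs. (10) and (11) give $\|M-\tilde M\|_2^2\ge r/48$ on $\mathcal G$. Equation (9) therefore yields
$$\sup_{V,V'}\big|\mathbb E\,a_1e^{iY(M)}\big|^2\le e^{-r/96}+2e^{-c_2n}+8/d+2e^{-k}+X .$$
Taking square roots and using $\mathbb E\sqrt X\le\sqrt{\mathbb EX}$ proves Eq. (8) for $i=1$. For $i=2$, exchange the two halves and use $a_2\le\chi(K_2)$.

**Conclusion.** Fix an absolute constant $T_0\ge2$ such that
$$\tfrac1\pi\arccos\tfrac19+C_0/T_0\le\tfrac12 .$$
Our choice of constants ensures $T\ge T_0$ and $r\ge2T_0^2$. By Lemma 7,
$$\mathbf 1[y(\rho)y(\rho')\le0]\le(a_1+a_2)H_T^++a_3H_{T_0}^+ ,$$
where both functions are evaluated at $(Y(\rho),Y(\rho'))$. Every frequency on the right is covered by Eq. (8).

After averaging over $\xi$, we may therefore replace $e^{iY(M)}$ by $e^{-\|M\|_2^2/2}$. The cost is at most $C\ln^2T\,e^{-r/192}+X^*$, where $X^*$ is independent of $V,V'$ and $\mathbb E_UX^*\le C\ln^2T\,e^{-c_1n}$. At each $\xi$, the resulting expression is at most
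$$(a_1+a_2)\big(\tfrac12+C_0/T\big)+a_3\big(\tfrac1\pi\arccos K+C_0/T_0\big).$$
If $K\ge1/9$, the last bracket is at most $1/2$. If $K<1/9$, that bracket is at most 1 and one of $K_1,K_2$ is below $1/3$, so $a_3\le e^{-r/18}$. The probability in Eq. (2) is thus at most
$$\tfrac12+C_0/T+e^{-r/18}+C\ln^2T\,e^{-r/192}+X^* .$$
Our choices of $C_1$ and $C_2$ make the three middle terms sum to at most $\epsilon/2$. For small $c$, Markov's inequality gives $\Pr[X^*>\epsilon/2]\le e^{-cn}/2$.

For the second bound in Eq. (2), choose $V'=V\sigma_y^{\otimes n}$. Then $K_1=0$ and $a_1=1$. Integrate Eq. (8) at $t=0$ against the Fourier transforms of $u^-_{(0,T)}$ and $u^-_{(-T,0)}$. The same estimates show that, outside an event of probability $e^{-cn}/2$, both $\Pr_\xi[y(\rho)>0]$ and $\Pr_\xi[y(\rho)<0]$ are at least $(1-\epsilon)/2$ for every $V$. Hence $|\mathbb E_\xi\operatorname{sgn}y(\rho)|\le\epsilon$. ∎

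### E. Optimality

*Proof of Proposition 4.* Regard $y$ and $f=\operatorname{sgn}y$ as functions on the $\ell$ relevant Bloch spheres. Since $y$ is real analytic and not identically zero, it vanishes only on a null set. Put
$$\Gamma(W)=\mathbb E_\psi f(\psi)f(W\psi W^\dagger).$$
Then $F(W)=(1-\Gamma(W))/2$, and $\mathbb E_W\Gamma=\bar f^2$ for Haar-random product $W$.

For a set $S$ of qubits, let $\mathcal H_S$ be spanned by the expectation values of Pauli strings with support exactly $S$. It carries a real irreducible representation $\pi_S$ of the product rotations, of dimension $3^{|S|}$. This representation occurs only once among functions on the spheres. Let $f_S$ be the projection of $f$ onto $\mathcal H_S$.

For $S\ne\emptyset$ we have $\mathbb E_W\operatorname{tr}\pi_S=0$ and $|\operatorname{tr}\pi_S|\le3^{|S|}$. The character formula for the projection gives
$$\|f_S\|_{L^2}^2=3^{|S|}\,\mathbb E_W\big[\operatorname{tr}\pi_S(W)\,(\Gamma(W)-\min\Gamma)\big]\le9^{|S|}(\bar f^2-\min\Gamma).$$
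Summing over $S$, we find $\sum_{S\neq\emptyset}\|f_S\|_{L^2}^2\le10^\ell(\bar f^2-\min\Gamma)$.

On the other hand, $y\in\bigoplus_{S\ne\emptyset}\mathcal H_S$ and $|y|\le1$. Hence
$$\|y\|_{L^2}^2\le\mathbb E|y|=\langle f,y\rangle\le\|y\|_{L^2}\Big(\sum_{S\ne\emptyset}\|f_S\|_{L^2}^2\Big)^{1/2}.$$
Expand $Z_U=\sum_P\alpha_PP$ in Pauli strings, so that $\sum_P\alpha_P^2=1$. Writing $|P|$ for the weight of $P$, we have $\|y\|_{L^2}^2=\sum_P\alpha_P^2\,3^{-|P|}\ge3^{-\ell}$. Combining the bounds gives $\bar f^2-\min\Gamma\ge30^{-\ell}$, which is the claim. ∎
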